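\documentclass[aps,amsmath,amssymb,nofootinbib,11pt]{revtex4}
\usepackage{amsthm}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sh}{\mathsf{E}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The cubic versus quartic equivalence in the $O(N)$ model to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $1/N$ expansion of the critical quartic $O(N)$ model and the $\eps$ expansion of the cubic $O(N)$ model in $d=6-\eps$ agree to all orders in both $1/N$ and $\eps$. The proof covers all correlators of the elementary fields and the scaling dimensions of the traceless symmetric operators of every charge $Q$. We also obtain the complete next-to-leading term of the large-charge expansion at finite $N$ as an explicit convergent sum. By the equivalence, it gives quartic model data at every order in $1/N$.
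\end{abstract}

\maketitle

\section{Introduction}

The quartic $O(N)$ model is perturbatively non-renormalizable above four dimensions, yet its $1/N$ expansion exhibits an ultraviolet fixed point (FP) for $4<d<6$ \cite{Parisi}. Fei, Giombi and Klebanov conjectured that the same critical theory is the infrared (IR) FP of a model of $N+1$ scalars with cubic couplings, which is weakly coupled in $d=6-\eps$ \cite{FGK}.

The conjecture has been tested order by order. The cubic model has been renormalized at three, four, five and six loops \cite{FGKT,loops}. In the quartic model, the dimensions of the vector and singlet fields are known to orders $1/N^3$ and $1/N^2$, respectively \cite{VPK}.

The dimensions $\Delta_Q$ of the traceless symmetric operators offer a larger set of tests, the first of which was made in \cite{ARR}. Antipin, Bersini, Sannino, Wang and Zhang \cite{ABSWZ} treated the cubic model semiclassically at fixed $Q\eps$. They matched the first coefficients of two infinite series with the large $N$ result of Giombi and Hyman \cite{GH}. At next-to-leading order (NLO) they obtained the leading large $N$ part analytically and estimated a few other coefficients numerically. Since then, $\Delta_Q$ has been computed for all $Q$ at three loops by Jack and Jones \cite{JJ}, and at four and five loops by Huang, Jin and Li \cite{HJL}. On the quartic side it is known for all $Q$ only through $1/N^2$ \cite{DM}. The first correction at fixed $Q/N$ has been evaluated numerically in $d=3$ \cite{DS}.

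The physical reason to expect the equivalence is that the extra terms of the cubic Lagrangian are irrelevant at large $N$ \cite{FGK}. This argument goes back to the Gross--Neveu model \cite{ZJ}. It concerns the IR limit at fixed $d$, whereas the extra terms become marginal as $\eps\to0$. By itself it therefore shows neither that the higher $1/N$ coefficients are regular at $d=6$, nor that their Taylor series reproduce the loop expansion. We prove both statements. They are perturbative statements: both models also have instanton corrections \cite{inst,Watanabe}, which we do not consider.

Our results are the following.
\begin{itemize}
\item[1.] The two critical theories have the same correlators of the elementary fields, and the same $\Delta_Q$ for every $Q$, to all orders in $1/N$ and $\eps$. Table~\ref{tab} compares this with earlier work.
\item[2.] At each order in $\eps$, the $1/N$ expansion of $\Delta_Q$ in the quartic model converges for $N\geq1039$.
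\item[3.] The full NLO semiclassical term at finite $N$ is given by Eq.~\eqref{NLO}. Its small-charge expansion contains only odd zeta values, and we find the term of highest weight at every loop order.
\item[4.] This term is real up to the classical critical charge.
\end{itemize}

Section~\ref{quartic} defines the quartic model. Section~\ref{equiv} proves the equivalence, and Sections~\ref{semi} and \ref{complex} treat large charge. We conclude in Section~\ref{disc}. Appendix~\ref{applem} proves two lemmas on subtracted diagrams, and Appendix~\ref{appNLO} contains the one-loop computation.

\section{The $O(N)$ quartic model in $4<d<6$: the $1/N$ expansion}\label{quartic}

Let $\phi_a$ be an $O(N)$ vector and $\sigma$ the Hubbard--Stratonovich field, coupled through $\frac12\sigma\phi^2$. The traceless symmetric operators are $T_Q=(n\cdot\phi)^Q/Q!$, with $n^2=0$ and $Q\ge2$.

We work with one-particle irreducible (1PI) functions at non-exceptional Euclidean momenta, meaning that no proper partial sum of the momenta vanishes. Five of these functions play a special role: $\Gamma_{\phi\phi}$, $\Gamma_{\sigma\sigma}$, $\Gamma_{\sigma\phi\phi}$, $\Gamma_{\sigma\sigma\sigma}$, and the function $\Gamma_Q$ with one $T_Q$ and $Q$ legs. We strip off their $O(N)$ tensors. We denote by $\tau$ the evaluation at the subtraction point, where every leg has $p_i^2=1$ and, for $\Gamma_Q$, $p_1=\dots=p_Q$. In both models the operators are normalized by
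\begin{equation}\label{norm}
\tau\Gamma_{\phi\phi}=\tau\Gamma_{\sigma\phi\phi}=\tau\Gamma_Q=1\ .
\end{equation}
We write $\Gamma(z)$ for the value at the subtraction point with all momenta multiplied by $z$.

We call the closed $\phi$ loop with two vertices the \emph{bubble}. It contributes $Nb\,z^{2-\eps}$ to $\Gamma_{\sigma\sigma}$. The loop with three vertices contributes $Nt\,z^{-\eps}$ to $\Gamma_{\sigma\sigma\sigma}$. Here
\begin{equation}\label{bt}
b=-\frac{\Gamma(2-\frac d2)\Gamma(\frac d2-1)^2}{2(4\pi)^{d/2}\Gamma(d-2)}=\frac{1+\cO(\eps)}{6(4\pi)^3\eps}\ ,\qquad t=\frac{1+\cO(\eps)}{(4\pi)^3\eps}\ ,
\end{equation}
and $\eps b$, $\eps t$ are holomorphic at $\eps=0$.

The critical $1/N$ expansion is generated by the action of Vasiliev and Nalimov \cite{VN},
\begin{equation}\label{VNaction}
\mathcal S=\int d^dx\left[\frac{Z_1}{2}(\partial\phi)^2+\frac{Z_2}{2}\sigma\phi^2+\frac{Nb}{2}\,\sigma\left((-\partial^2)^{1-\frac\eps2+\delta}-(-\partial^2)^{1-\frac\eps2}\right)\sigma\right],
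\end{equation}
together with the insertion $Z_QT_Q$. Here $\delta$ is an analytic regulator. The first nonlocal term gives the $\sigma$ propagator $p^{-2+\eps-2\delta}/(Nb)$. The second cancels every bubble that carries no counterterm. The conditions \eqref{norm} fix $Z_1,Z_2,Z_Q$ recursively in $1/N$.

We use the following result of \cite{VN}, which is reviewed in Sections 2 and 3 of \cite{DM}.
\begin{quote}
{\bf (VN)} At each order in $1/N$ the 1PI functions have finite limits as $\delta\to0$. The limits are homogeneous in the momenta. The degree is $d-n_\phi\Delta_\phi-n_\sigma\Delta_\sigma$ for $n_\phi$ legs $\phi$ and $n_\sigma$ legs $\sigma$, and $\Delta_Q-Q\Delta_\phi$ for $\Gamma_Q$.
\end{quote}
This was established for $2<d<4$. It consists of identities among Laurent coefficients in $\delta$, which are meromorphic in $d$, so it holds for generic $d$. This continuation is the standard definition of the quartic model in $4<d<6$.

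\section{The equivalence with the cubic model}\label{equiv}

The cubic model has the Lagrangian
\begin{equation}\label{cubic}
\mathcal L=\frac12(\partial\phi)^2+\frac12(\partial\eta)^2+\frac{g_0}{2}\eta\phi^2+\frac{h_0}{6}\eta^3\ .
\end{equation}
We use the notation
\begin{equation}
u=\frac{g^2}{(4\pi)^3}\ ,\qquad r=\frac hg\ ,\qquad A=N-8-12r+r^2\ ,\qquad B=N-2r-3r^2+r^3\ .
\end{equation}
The one-loop beta functions of \cite{FGK} then read
\begin{equation}\label{beta}
\beta_{1/u}=\frac\eps u-\frac A6\ ,\qquad \beta_{r/u}=\frac{\eps r}{u}-B\ .
\end{equation}
At this order the FPs satisfy
\begin{equation}\label{FP}
u=\frac{6\eps}{A}\ ,\qquad N=\frac{r(5r^2-6r-4)}{r-6}\ .
\end{equation}
The IR FP is the branch $r=6+840/N+\dots$. We identify $\sigma$ with $g\eta$.

\begin{theorem}
Let $\Gamma$ be a 1PI function of $\phi$ and $\sigma$ with at most one insertion of $T_Q$, normalized by \eqref{norm}. In the quartic model, every coefficient of the $1/N$ expansion of $\Gamma$ is holomorphic at $\eps=0$, except that $\Gamma_{\sigma\sigma}$ and $\Gamma_{\sigma\sigma\sigma}$ have simple poles. The resulting double series in $1/N$ and $\eps$ equals that of $\Gamma$ at the IR FP of the cubic model. In particular, $\Delta_\phi$, $\Delta_\sigma$ and all the $\Delta_Q$ agree to all orders in $1/N$ and $\eps$.
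\end{theorem}

To prove it, we build a $1/N$ expansion that has two free couplings and is holomorphic at $d=6$. Its Taylor series in $\eps$ is the cubic model, while at fixed $\eps$ it contains the quartic model. We then show that it has only one FP.

\subsection{Subtracted diagrams}

Consider 1PI diagrams $G$ with at least two legs, built from vertices $\sigma\phi^2$ and $\sigma^3$, two-valent vertices $p^2$, and at most one $T_Q$. Give each line $e$ its own propagator $(p^2)^{-1-\lambda_e}$, and call the resulting integral $I_G(\eps,\lambda)$.

At $\eps=\lambda=0$, a 1PI subdiagram with $E$ legs has degree of divergence $6-2E$, or $2Q-2E$ if it contains $T_Q$. In the first case $E\geq2$, because $G$ is 1PI. In the second case $E\geq Q$, because tracelessness forces the $Q$ lines leaving $T_Q$ to end on external legs. The subdiagrams of non-negative degree are thus of the five types listed in Section~\ref{quartic}. We call them \emph{divergent}, whatever the values of $\eps$ and $\lambda$.

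Let $R$ be Bogoliubov's operation with subtraction at $\tau$ \cite{Collins},
\begin{equation}\label{Rop}
RI_G=\sum_S C_S\,I_{G/S}\ ,\qquad C_S=\prod_{\gamma\in S}C_\gamma\ .
\end{equation}
Here $S$ runs over the sets of vertex-disjoint divergent subdiagrams, including the empty set and, if $G$ is divergent, $\{G\}$. A contracted self-energy becomes a vertex $p^2$. The constants $C_\gamma$ are fixed by $\tau RI_\gamma=0$.

We need two facts, which are proved in Appendix~\ref{applem}.

\begin{lemma}\label{L1}
$RI_G$ and its momentum derivatives are jointly holomorphic in $\eps$ and all the $\lambda_e$ near the origin.
\end{lemma}

\begin{lemma}\label{L2}
A divergent subdiagram either contains a given bubble or shares no vertex with it. If $G'$ is obtained by inserting a bubble, with ordinary $\phi$ propagators, in the $\sigma$ line $e$ of $G$, then
\begin{equation}\label{shift}
RI_{G'}=-2b\,(\sh_e-1)RI_G\ ,
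\end{equation}
where $\sh_e$ shifts $\lambda_e$ to $\lambda_e+\eps/2$.
\end{lemma}

Lemma~\ref{L1} is a form of the BPHZ theorem; compare \cite{BK}. Vasiliev and Nalimov already used, at fixed $d$, the fact that momentum subtraction is insensitive to how the regulators of different lines are removed \cite{VN}. Here we also need to vary $d$, which is why we subtract all five types of subdiagram.

\subsection{An interpolating expansion}

Define $\widehat\Gamma(x,y;\eps,\delta)$ as the sum of all bubble-free 1PI diagrams, each subtracted by $R$, with the propagators of \eqref{VNaction} and the interaction
\begin{equation}\label{inter}
\frac12\sigma\phi^2+\frac{Nb\,x}{2}(\partial\sigma)^2+\frac{Nt\,(1+y)}{6}\sigma^3\ .
\end{equation}
The tree term of $\widehat\Gamma_{\sigma\sigma}$ is $Nb\,(p^{2-\eps+2\delta}+xp^2)$.

Take a diagram with $n$ internal $\sigma$ lines, $c$ closed $\phi$ loops, and $v$ vertices that involve only $\sigma$. By \eqref{bt} and Lemma~\ref{L1} with $\lambda_e=\delta-\eps/2$ on the $\sigma$ lines, it equals
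\begin{equation}\label{count}
N^{-j}\eps^{\,j+c}\times\big(\text{holomorphic at }\eps=\delta=0\big)\ ,\qquad j=n-c-v\ .
\end{equation}

Now shrink every connected set of $\phi$ lines to a point. If $o$ of these sets are open, the shrunken graph has $j+1-o$ loops. All its vertices have valence at least three, apart from the open ones and the $x$ vertices. So only finitely many diagrams contribute at each order in $1/N$ and $x$. Moreover, $j\geq o$ whenever there is an internal $\sigma$ line, since such a line lies on a loop of the shrunken graph.

Let $\cH$ be the ring of formal series in $1/N$, $x$ and $y$ whose coefficients are holomorphic near $\eps=0$. At $\delta=0$, the counting above gives, modulo $(\eps/N)\cH$,
\begin{equation}\label{leading}
\widehat\Gamma_{\phi\phi}\equiv z^2,\qquad \widehat\Gamma_{\sigma\phi\phi}\equiv1,\qquad \frac{\widehat\Gamma_{\sigma\sigma}}{Nb}\equiv z^{2-\eps}+xz^2,\qquad \frac{\widehat\Gamma_{\sigma\sigma\sigma}}{Nt}\equiv z^{-\eps}+y\ .
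\end{equation}
At $z=1$ these are exact equalities, for every $\delta$.

At $\delta=0$ we form two combinations that do not depend on the normalization of the fields:
\begin{equation}\label{XY}
X(z)=\frac{\widehat\Gamma_{\sigma\sigma}\,V^2}{Nb\,z^{2-\eps}}\ ,\qquad Y(z)=\frac{\widehat\Gamma_{\sigma\sigma\sigma}\,V^3}{Nt\,z^{-\eps}}\ ,\qquad V=\frac{\widehat\Gamma_{\phi\phi}}{z^2\,\widehat\Gamma_{\sigma\phi\phi}}\ .
\end{equation}
Define $\beta_x=X'(1)$ and $\beta_y=Y'(1)$. By \eqref{leading},
\begin{equation}\label{betaxy}
\beta_x=\eps\left(x+\frac{F_x}{N}\right),\qquad \beta_y=\eps\left(y+\frac{F_y}{N}\right),\qquad F_x,F_y\in\cH\ .
\end{equation}
The equations $x=-F_x/N$, $y=-F_y/N$ are solved by iteration. They have exactly one solution $(x_*,y_*)$ of order $1/N$, and its coefficients are holomorphic at $\eps=0$. The uniqueness holds both when $\eps$ is a formal variable and, to any given order in $1/N$, when it is a sufficiently small number.

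\subsection{Recovering the cubic model}

Renormalize \eqref{cubic} by subtraction at $\tau$. In terms of $\sigma=g\eta$, the $\sigma$ propagator is $g^2/p^2$ and the $\sigma^3$ coupling is $h/g^3$. The renormalized functions are the sums of all diagrams, now including bubbles, subtracted by $R$ at $\lambda=0$. Parametrize the couplings by
\begin{equation}\label{param}
\frac1{g^2}=Nb\,(1+x)\ ,\qquad \frac{h}{g^3}=Nt\,(1+y)\ .
\end{equation}
Each loop then costs a power of $\eps$, so the loop expansion is a formal series in $\eps$, $1/N$, $x$ and $y$.

The tree term of $\Gamma_{\sigma\sigma}$ and the subtracted bubble add up to $Nb\,(p^{2-\eps}+xp^2)$, which is the tree term of $\widehat\Gamma_{\sigma\sigma}$. Every other diagram arises from a unique bubble-free $G$ by inserting chains of bubbles in its $\sigma$ lines. Each bubble comes with a factor $N/2$ and one more $\sigma$ propagator. By Lemma~\ref{L2}, the sum over chains on the line $e$ acts on $RI_G$ as
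\begin{equation}\label{chain}
\frac{1}{Nb(1+x)}\sum_{n\geq0}\left(\frac{1-\sh_e}{1+x}\right)^n=\frac{1}{Nb}\,\frac{1}{\sh_e+x}=\frac1{Nb}\sum_{n\geq0}(-x)^n\,\sh_e^{-n-1}\ .
\end{equation}
Here $\sh_e=\exp(\frac\eps2\partial_{\lambda_e})$, and \eqref{chain} is an identity of formal series in $\eps$ and $x$. It can be applied to all the lines at once, because $RI_G$ has a joint Taylor series by Lemma~\ref{L1}. For a single chain, this is the familiar summation of \cite{PP}.

The right-hand side of \eqref{chain} describes the propagator $p^{-2+\eps}/(Nb)$ with $n$ insertions of the $x$ vertex. Hence
\begin{equation}\label{step1}
\Gamma_{\rm cubic}=\text{the expansion in $\eps$ of }\ \widehat\Gamma(x,y;\eps,0)\ .
\end{equation}

In the cubic model, $X(z)$ and $Y(z)$ are the couplings $1+x$ and $1+y$ at the scale $z$. So $\beta_x,\beta_y$ are its beta functions and $(x_*,y_*)$ is a FP. By \eqref{bt} and \eqref{param}, this FP has $u\simeq6\eps/N$ and $r\simeq6$ at large $N$ and small $\eps$. By \eqref{betaxy} it is the only one with this behaviour, so it is the IR FP.

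Passing to minimal subtraction reparametrizes the couplings and rescales the operators by constants \cite{Collins}. It changes neither the dimensions nor the functions normalized by \eqref{norm}.

\subsection{Recovering the quartic model}

Fix an order in $1/N$, a small generic $\eps$, and $0<|\delta|\ll|\eps|$. All unsubtracted diagrams are then finite, and \eqref{Rop} amounts to adding counterterms.

By Lemma~\ref{L2}, a bubble of $G$ either lies inside a member of $S$ or survives untouched in $G/S$. Summing over bubble-free $G$ therefore gives all diagrams in which every bubble carries a counterterm, with the counterterms computed from bubble-free diagrams. This is the expansion of the action \eqref{VNaction} supplemented by
\begin{equation}
\frac{Nb\,x_0}{2}(\partial\sigma)^2+\frac{Nt\,y_0}{6}\sigma^3\ ,\qquad x_0=x+\cO(1/N)\ ,\quad y_0=y+\cO(1/N)\ .
\end{equation}
To obtain $y_0$ we used that the counterterm of the one-loop triangle is $-Nt$.

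The equations $x_0=y_0=0$ can be solved recursively in $1/N$. Call the solution $x(\delta),y(\delta)$; it is of order $1/N$. For these values the action is exactly \eqref{VNaction}, and \eqref{norm} holds. Thus $\widehat\Gamma(x(\delta),y(\delta);\eps,\delta)$ is the regulated quartic model.

By \eqref{leading} at $z=1$,
\begin{equation}
1+x(\delta)=\frac{\tau\Gamma_{\sigma\sigma}}{Nb}\ ,\qquad 1+y(\delta)=\frac{\tau\Gamma_{\sigma\sigma\sigma}}{Nt}\ ,
\end{equation}
and by (VN) these have finite limits as $\delta\to0$. Since $\widehat\Gamma$ is holomorphic in $\delta$,
\begin{equation}\label{step2}
\Gamma_{\rm quartic}=\widehat\Gamma(x(0),y(0);\eps,0)\ .
\end{equation}

By (VN) again, $\Gamma_{\sigma\sigma}\propto z^{d-2\Delta_\sigma}$, $\Gamma_{\sigma\sigma\sigma}\propto z^{d-3\Delta_\sigma}$ and $V\propto z^{\Delta_\sigma-2}$. So $X$ and $Y$ do not depend on $z$, and $\beta_x=\beta_y=0$. Uniqueness gives $(x(0),y(0))=(x_*,y_*)$.

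Equations \eqref{count} and \eqref{step2} now give the stated regularity at $\eps=0$, and \eqref{step1} gives the equality of the two series. The dimensions are read off from the $z$ derivatives of $\Gamma_{\phi\phi}$, $\Gamma_{\sigma\phi\phi}$ and $\Gamma_Q$ at $z=1$. This proves the theorem.\hfill$\square$

\subsection{Consequences}

The coefficient of $\eps^nN^{-j}$ in $\Delta_Q$ is a polynomial in $Q$, and by the theorem it is the same polynomial in both models. The expansions at fixed $Q\eps$ and at fixed $Q/N$ regroup these monomials. Their Taylor coefficients in the 't Hooft couplings therefore agree at every semiclassical order. The small-charge matches of \cite{ARR,ABSWZ,JJ,HJL} are special cases.

The theorem also gives convergence in $1/N$. Let $r_0$ be the one-loop value of $r$, and $N(r_0)$ the function in \eqref{FP}. The higher corrections to the FP solve linear systems whose determinant is $(r_0-6)N'(r_0)$. So each coefficient of the $\eps$ expansion of $\Delta_Q$ is a rational function of $r_0$. By the theorem it is regular at $r_0=6$. It can thus be singular only where $A=0$ or $N'(r_0)=0$.

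The first condition implies $r_0^3-4r_0^2+10r_0+8=0$. Then $|r_0|<11$ and $|N|=|8+12r_0-r_0^2|<261$. The second is $5r_0^3-48r_0^2+36r_0+12=0$, which gives the known values $N\approx1038.27$, $1.02$ and $-0.09$ \cite{FGK,FGKT}. Hence, at each order in $\eps$, the $1/N$ series of the quartic model converges for $|N|\geq1039$, and its sum is the finite $N$ result of the cubic model.

\begin{table}[t]
\begin{tabular}{|c|c|c|}
\hline
Quantity & Orders covered in both models & Ref.\\ \hline
$\Delta_\phi$ & through $\eps^6$ and $1/N^3$ & \cite{FGK,FGKT,loops,VPK}\\
$\Delta_\sigma$ & through $\eps^6$ and $1/N^2$ & \cite{FGK,FGKT,loops,VPK}\\
$\Delta_Q$ & $Q(Q\eps/N)^j$ and $N(Q\eps/N)^j$, compared for $j\le8$ and $j\le7$ & \cite{ABSWZ,GH}\\
$\Delta_Q$ & all $Q$, through $\eps^5$ and $1/N^2$ & \cite{JJ,HJL,DM}\\ \hline\hline
$\Delta_\phi,\Delta_\sigma,\Delta_Q$, correlators & all $Q$, all orders in $\eps$ and $1/N$ & this work\\ \hline
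\end{tabular}
\caption{\label{tab}Range of the earlier results and of the theorem.}
\end{table}

\section{The semiclassical expansion at finite $N$}\label{semi}

We now take $\eps\to0$ at fixed $N$ and fixed $q=uQ$. From here on, $u$ and $r$ are the FP couplings in minimal subtraction.

\subsection{Leading order}

We recall the saddle point of \cite{ABSWZ}, which is based on the method of \cite{BCMR}. On $\mathbb R\times S^{d-1}$ with unit radius, all fields have the conformal mass $m=d/2-1$. The field $\phi_1+i\phi_2$ has constant modulus $f$ and rotates with frequency $\mu$, while $\eta$ is constant. The equations of motion give
\begin{equation}
g\eta=s\equiv\mu^2-m^2\ ,\qquad -g^2f^2=\kappa\equiv s(2m^2+rs)\ .
\end{equation}
In six dimensions the charge fixes $s$ through
\begin{equation}\label{charge}
64\,q=-\mu\,s\,(8+rs)\ ,\qquad \mu=\sqrt{4+s}\ .
\end{equation}
The perturbative branch is $s=-4q-2(1+r)q^2-(2r^2+3r+\frac52)q^3+\dots$. We write
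\begin{equation}\label{LO}
\Delta_Q=Q\mu+\frac{s^2(12+rs)}{384\,u}+\Delta_0+\cO(\eps)\ .
\end{equation}
The first two terms are the classical energy. They are of order $1/\eps$, so they must be evaluated with the two-loop FP couplings of \cite{FGKT}.

\subsection{Next-to-leading order}

Label the spherical harmonics by $k=\ell+m$, and let $J^2=k^2-m^2$. There are $N-2$ modes of frequency $\sqrt{k^2+s}$. The remaining three frequencies $\omega_i$ solve \cite{ABSWZ}
\begin{equation}\label{P}
P(\omega^2)\equiv\left[(J^2-\omega^2)^2-4\mu^2\omega^2\right](k^2+rs-\omega^2)+\kappa\,(J^2-\omega^2)=0\ .
\end{equation}
Let $W(k)=(N-2)\sqrt{k^2+s}+\omega_1+\omega_2+\omega_3$. At large $k$,
\begin{equation}
W=(N+1)k+\frac{W_1}{k}+\frac{W_3}{k^3}+\frac{W_5}{k^5}+\cO(k^{-7})\ ,
\end{equation}
with
\begin{equation}\label{Wj}
W_1=\frac{(N+r)s}{2},\quad W_3=\frac\kappa4-\frac{(N+r^2)s^2}{8},\quad W_5=\frac{(N+r^3)s^3+\kappa\,[m^2-(2+3r)s]}{16}\ .
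\end{equation}
Appendix~\ref{appNLO} derives these coefficients and renormalizes the sum over all modes. The result is
\begin{equation}\label{NLO}
\Delta_0=-\frac{\eps Q}{\mu}-\frac{s}{24}+\frac{(4+5r)s^2}{192}+\frac{13\,s^2(2A+Bs)}{4608}+\frac1{24}\sum_{k=2}^\infty\cF(k)\ ,
\end{equation}
where, with $m=2$,
\begin{equation}
\cF(k)=k^2(k^2-1)\left[W(k)-(N+1)k-\frac{W_1}{k}-\frac{W_3}{k^3}\right]-\frac{W_5}{k}=\cO(k^{-3})\ .
\end{equation}
Equation \eqref{NLO} is exact in $N$ and in $Q\eps$.

Expanding at small $q$ and simplifying with \eqref{FP}, we find
\begin{align}\label{small}
\Delta_0={}&-\frac{\eps Q}{2}+\frac23q+\frac{7N+10+36r+7r^2}{144}\,q^2\nonumber\\
&+\left[\frac{(11r-35)N+272+40r+305r^2-35r^3}{288}+\frac{N-6-6r^2+r^3}{6}\,\zeta(3)\right]q^3+\cO(q^4)\ .
\end{align}
Insert $u=\frac{6\eps}{N}(1+\frac{44}{N}-\frac{155\eps}{3N}+\dots)$ \cite{FGKT} in \eqref{LO}. The coefficients of $Q\eps/N$, $Q\eps/N^2$ and $Q^2\eps^2/N^2$ are then $4$, $176$ and $857/2$. These are the quartic values \cite{DM}, which \cite{ABSWZ} reproduced by numerical fits.

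The terms $q$ and $q^2$ also agree at finite $N$ with Eqs.~(3.5) and (A.6) of \cite{JJ}. This rules out an effect of non-conformal curvature couplings, which at this order could only add multiples of $s$ and $s^2$ to \eqref{NLO}. The term $q^3$ agrees with the three-loop result of \cite{JJ}, except for one rational number.\footnote{Equation \eqref{small} requires the coefficient of $Q(Q-1)(Q-2)u^3N^0r^0$ to be $-\zeta(3)-\frac59$, whereas the preprint \cite{JJ} has $-\zeta(3)-\frac7{18}$. The difference is accounted for by its diagram (t), in which three $\sigma$ lines link three $\phi$ lines cyclically. There are two cyclic orders, so the weight is $2\binom Q3=\frac13Q(Q-1)(Q-2)$, while $\frac16$ is listed there. With the weight $\frac13$, the residues of \cite{JJ} give $-\frac59$.}

Appendix~\ref{appNLO} also shows that for $n\geq3$ the coefficient of $q^n$ is a linear combination of $1,\zeta(3),\zeta(5),\dots,\zeta(2n-3)$ over $\mathbb Q[N,r]$. The term of highest weight is
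\begin{equation}\label{top}
\Delta_0\supset\frac{1}{12n}\binom{2n-2}{n-1}\left[N-22-4n(r-2)+(r-2)^n\right]\zeta(2n-3)\,q^n\ .
\end{equation}
At leading order in $N$, this reproduces the highest zeta values listed in \cite{ABSWZ} for $n=3,\dots,7$. By the theorem, \eqref{NLO} and \eqref{top} hold in the quartic model at every order in $1/N$. For example, at six loops
\begin{equation}
\Delta_Q\supset163296\,\zeta(9)\,\frac{Q^6\eps^6}{N^5}\left(1+\frac{4242}{N}+\dots\right).
\end{equation}

\section{Complex anomalous dimensions}\label{complex}

Let $N\geq1039$, so that the FP is real and $r>6$. By \eqref{charge}, $dq/ds=-D/(128\mu)$, where $D=4(4+s)(4+rs)+\kappa$. The real branch therefore ends at the first zero of $D$,
\begin{equation}
s_c=\frac{4}{5r}\left(\sqrt{4r^2-8r+9}-2r-3\right).
\end{equation}
Equation \eqref{charge} turns this into a critical charge $Q_c$, which at $r=6$ is that of \cite{ABSWZ}. We now show that no mode becomes unstable before $Q_c$.

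As $s$ decreases from zero, $\kappa$ is negative, so $D$ vanishes before $4+s$ or $4+rs$ does. Both are thus positive for $s_c<s<0$.

For $\ell\geq1$ we have $J^2\geq5$, and
\begin{equation}
P(0)/J^2=J^2(J^2+4+rs)+\kappa>5(9+rs)-4(8+rs)>0\ .
\end{equation}
The square bracket in \eqref{P} vanishes at $\omega^2=(\sqrt{k^2+s}\mp\mu)^2$, and these two points lie on either side of $J^2$. So $P$ is negative at the first, positive at the second, and negative at infinity. It therefore has three positive roots.

For $\ell=0$, one root is the zero mode of the phase. The other two solve $(4\mu^2-\omega^2)(4+rs-\omega^2)=-\kappa$. They are real, with positive sum and with product $D>0$.

Hence $\Delta_0$ is real for all $Q<Q_c$. At $Q_c$ one homogeneous frequency vanishes as $(Q_c-Q)^{1/4}$, and $\Delta_0$ has a branch point of that order. The analogous singularities near four dimensions were studied in \cite{ABST,Watanabe}.

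\section{Discussion}\label{disc}

We have proved the conjectured equivalence of the cubic and quartic $O(N)$ models to all orders of perturbation theory, for the correlators of $\phi$ and $\sigma$ and for the whole family $T_Q$. The inputs are standard renormalization theory, the pole structure of Feynman integrals, and the Vasiliev--Nalimov construction of the $1/N$ expansion. Any such quantity computed in one model can now be used in the other, as we did with the finite $N$ semiclassical result.

The theorem does not address the summability of the $\eps$ expansion or the instanton sectors. Extending the argument to fluctuations around the instanton of \cite{inst} is a natural next step.

\appendix

\section{Proofs of the two lemmas}\label{applem}

The product $(f\star f')_G=\sum_Sf_Sf'_{G/S}$ is associative, and the functions that are multiplicative over the members of $S$ form a group under it \cite{CK}. Equation \eqref{Rop} says that $RI=C\star I$. The subtraction conditions say that $C$ is the inverse of $\tau I$. Therefore
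\begin{equation}\label{inverse}
I_G=\sum_S(\tau I)_S\,RI_{G/S}\ .
\end{equation}
For a single vertex, $RI=I$ and $\tau I=1$.

We use the following description of the poles of $I_G$ \cite{Speer}. Absorb the two-valent vertices into their lines. Define the degree of a graph with $L$ loops as $dL-2\sum_e(1+\lambda_e)$. At non-exceptional Euclidean momenta, $I_G$ is analytic in the momenta and meromorphic in $(\eps,\lambda)$. Its poles lie on hyperplanes, and are simple at generic points of these. They are of two kinds:
\begin{itemize}
\item ultraviolet poles, where a 2-connected subdiagram has non-negative integer degree;
\item infrared poles, where $G/H$ has non-positive integer degree, for a proper connected subdiagram $H$ containing all the vertices at which momentum enters.
\end{itemize}
If $T_Q$ is a cut vertex, this applies to each factor of $I_G$.

At the origin, the degree of $G/H$ is twice the valence of the contracted vertex, which is positive. So the only poles near the origin are
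\begin{equation}
\nu_\gamma\equiv\frac\eps2L_\gamma+\sum_{e\in\gamma}\lambda_e=0\ ,
\end{equation}
with $\gamma$ divergent and 2-connected. Different $\gamma$ give different hyperplanes.

The residues factorize:
\begin{equation}\label{res}
\mathop{\rm Res}_{\nu_\gamma=0}I_G=\rho_\gamma\,I_{G/\gamma}\ ,
\end{equation}
where $\rho_\gamma$ depends neither on $G$ nor on the momenta. For a self-energy this holds because $I_\gamma$ is a constant times $(p^2)^{1-\nu_\gamma}$. Otherwise $\gamma$ diverges logarithmically, and the residue comes from the leading term as its Schwinger parameters are scaled to zero. In that limit the Symanzik polynomials $U_G$ and $F_G$ become $U_\gamma U_{G/\gamma}$ and $U_\gamma F_{G/\gamma}$, which gives \eqref{res}.

\begin{proof}[Proof of Lemma~\ref{L1}]
We use induction on the number of lines. By \eqref{inverse},
\begin{equation}
RI_G=I_G-\sum_{S\neq\emptyset}(\tau I)_S\,RI_{G/S}\ ,
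\end{equation}
and each $RI_{G/S}$ on the right is holomorphic. So $RI_G$ has at most simple poles on the hyperplanes $\nu_\gamma=0$.

A term of the sum has such a pole only if $\gamma$ lies in a member of $S$. These sets $S$ correspond one-to-one to all the sets $S'=S/\gamma$ for the diagram $G/\gamma$, and $G/S=(G/\gamma)/S'$. By \eqref{res},
\begin{equation}
\mathop{\rm Res}_{\nu_\gamma=0}RI_G=\rho_\gamma\Big[I_{G/\gamma}-\sum_{S'}(\tau I)_{S'}\,RI_{(G/\gamma)/S'}\Big]=0\ ,
\end{equation}
where the last step is \eqref{inverse} for $G/\gamma$. Thus $RI_G$ is holomorphic away from the intersections of the hyperplanes. These have complex codimension two, so they are removable. Cauchy's formula in $(\eps,\lambda)$ extends the conclusion to momentum derivatives.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
A 1PI subdiagram that contains a vertex of the bubble contains at least one of its two lines. Suppose it contains only one. Adding the other lowers the number of legs by two. If the subdiagram were divergent, this would give $E\leq1$, or $E<Q$ in the presence of $T_Q$. Both are impossible, which proves the first claim.

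The bubble integral equals $-2b\,p^{2-\eps}$. So $I_{G'}=-2b\,\sh_eI_G$, where $\lambda_e$ is the sum of the indices of the two halves of $e$. We prove \eqref{shift} by induction on the number of lines, grouping the terms of \eqref{inverse} for $G'$ according to the sets $S$ of $G$.

If $e$ lies in a member of $S$, there is one term, $-2b\,[\sh_e(\tau I)_S]\,RI_{G/S}$. Otherwise there are two terms, since the bubble may be added to $S$. Their sum is
\begin{equation}
(\tau I)_S\,\big[RI_{G'/S}-2b\,RI_{G/S}\big]\ .
\end{equation}
For $S\ne\emptyset$, the induction hypothesis turns the bracket into $-2b\,\sh_eRI_{G/S}$.

Now apply $-2b\,\sh_e$ to \eqref{inverse} for $G$, and compare. All the terms with $S\neq\emptyset$ agree. The remaining ones give $RI_{G'}-2b\,RI_G=-2b\,\sh_eRI_G$.
\end{proof}

\section{Computation of $\Delta_0$}\label{appNLO}

\subsection{Renormalization}

The dimension is the extremum over $s$ of $Q\sqrt{m^2+s}+\Omega(s)$, where $\Omega$ is the grand potential. Through one loop,
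\begin{equation}\label{Omega}
\Omega={\rm Vol}(S^{d-1})\left[\frac{m^2s^2}{2g_0^2}+\frac{h_0s^3}{6g_0^3}\right]+\frac12\sum_{\ell\geq0}n_\ell\,\big[W-(N+1)k\big]\ ,\qquad n_\ell=\frac km\frac{(2m)_\ell}{\ell!}\ .
\end{equation}
By \eqref{beta}, with $M$ the renormalization scale,
\begin{equation}
\frac{(4\pi)^3}{g_0^2}=M^{-\eps}\left(\frac1u-\frac{A}{6\eps}\right),\qquad \frac{(4\pi)^3h_0}{g_0^3}=M^{-\eps}\left(\frac ru-\frac B\eps\right).
\end{equation}
At the FP both brackets are $\cO(1)$, so their prefactors may be evaluated at $\eps=0$. The first term of \eqref{Omega} becomes
\begin{equation}\label{tree}
\frac{s^2(12+rs)}{384\,u}-\frac{s^2(2A+Bs)}{384\,\eps}+\cO(\eps)\ .
\end{equation}

Let $E_1=\sqrt{k^2+s}$ and $E_2=\sqrt{k^2+rs}$. At $\kappa=0$ the roots of \eqref{P} are $E_1\pm\mu$ and $E_2$. For $\ell\geq1$ we therefore have
\begin{align}\label{Wint}
W&=NE_1+E_2+\int\frac{dp}{2\pi}\log\left[1+\frac{\kappa\,(p^2+J^2)}{[(p^2+J^2)^2+4\mu^2p^2](p^2+E_2^2)}\right]\nonumber\\
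&=NE_1+E_2+\frac{\kappa\,(E_1+E_2)}{2E_1E_2\,[(E_1+E_2)^2-\mu^2]}+\cO(\kappa^2k^{-7})\ .
\end{align}
Expanding at large $k$ gives \eqref{Wj}. With $m^2=4-2\eps+\dots$, it follows that
\begin{equation}\label{diff}
W_5-W_3=\frac{s^2(2A+Bs)}{16}+\eps\left[\frac{(4+5r)s^2}{8}-s\right]+\cO(\eps^2)\ .
\end{equation}

We need the dimensionally regularized sums $\Sigma_p=\sum_\ell n_\ell k^{-p}$. They follow from
\begin{equation}
\sum_\ell\frac{(2m)_\ell}{\ell!}=0\ ,\qquad \sum_\ell\frac{(2m)_\ell}{\ell!\,(\ell+\alpha)}=\frac{\Gamma(\alpha)\Gamma(1-2m)}{\Gamma(1+\alpha-2m)}\ ,
\end{equation}
by differentiating at $\alpha=m$. We find $\Sigma_1=0$ and, up to $\cO(\eps)$,
\begin{equation}
\Sigma_3=\frac{\pi\,\Gamma(m)^2}{\Gamma(2m+1)\sin\pi m}\simeq-\frac1{12\eps}-\frac{13}{144}\ ,\qquad
\Sigma_5=\Big[\psi'(m)-\frac{\pi^2}6\Big]\Sigma_3\simeq-\Sigma_3+\frac{1-\zeta(3)}{12}\ .
\end{equation}

Once the terms $W_1,W_3,W_5$ are removed, the sum in \eqref{Omega} converges at $d=6$, where $n_\ell=k^2(k^2-1)/12$. It equals $\frac1{24}\sum_k[\cF(k)+W_5/k^3]$, and the second part cancels the term $1-\zeta(3)$ in $\Sigma_5$. The one-loop part of \eqref{Omega} is thus
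\begin{equation}
\left(\frac1{24\eps}+\frac{13}{288}\right)(W_5-W_3)+\frac1{24}\sum_{k\geq2}\cF(k)+\cO(\eps)\ .
\end{equation}
By \eqref{diff}, its pole cancels that of \eqref{tree} for all $N$ and $r$.

Finally, $Q\sqrt{m^2+s}=Q\mu-\eps Q/\mu+\cO(\eps)$ with $\mu=\sqrt{4+s}$. The $\cO(1)$ terms may be evaluated at the leading extremum \eqref{charge}. This gives \eqref{NLO}.

\subsection{Small-charge expansion}

The elementary symmetric functions of the $\omega_i^2$ are
\begin{equation}
e_1=2J^2+4\mu^2+E_2^2,\qquad e_2=J^4+(2J^2+4\mu^2)E_2^2+\kappa,\qquad e_3=J^2(J^2E_2^2+\kappa)\ .
\end{equation}
The sum $w=\omega_1+\omega_2+\omega_3$ obeys $(w^2-e_1)^2=4e_2+8w\sqrt{e_3}$, with $w=3k$ at $s=0$. We solve this in powers of $s$ and write $\cF=\sum_n\cF_ns^n$. For $k\geq3$ we obtain $\cF_1=0$ and
\begin{align}
\cF_2={}&-\frac{1+2r}{2k(k^2-1)}-\frac{2k}{(k^2-1)^2}-\frac{3}{k(k^2-4)}\ ,\label{F2}\\
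16\cF_3={}&-\frac{N-2+(r-2)^3}{k^3}+\frac{12k}{(k^2-4)^2}+\frac{4(3r-2)}{k(k^2-4)}+\frac{64k}{(k^2-1)^4}\nonumber\\
&+\frac{16(1+3r)k}{(k^2-1)^3}+\frac{(8r^2+8r-14)k}{(k^2-1)^2}+\frac{4r^2-19r+12}{k(k^2-1)}\ .
\end{align}
At $k=2$ we have $w^2=e_1+2\sqrt{e_2}$, which gives
\begin{equation}
\cF_1=-3,\qquad \cF_2=\frac{60r+73}{288},\qquad 16\cF_3=-\frac{N-2+r^3}{8}+\frac{61r^2}{36}+\frac{31r}{24}+\frac{2101}{2592}\ .
\end{equation}
Summing by partial fractions,
\begin{equation}
\sum_{k\ge2}\cF=-3s+\frac{2r-5}{16}s^2+\frac{s^3}{16}\left[N+r^3-4r^2+\frac{5r-17}{4}-(N-6-6r^2+r^3)\zeta(3)\right]+\dots\ ,
\end{equation}
and \eqref{small} follows.

We turn to general $n$. At $s=0$ the frequencies $\omega_1,\omega_2,\omega_3$ are $k-2$, $k$ and $k+2$. For $k\ge3$, $\cF_n$ is therefore given by an odd rational function of $k$. Its poles lie where the squared frequencies vanish or collide, that is, at $k=0,\pm1,\pm2$. Oddness makes the even zeta values cancel between opposite poles. The highest zeta value comes from the most singular terms, which we now find.

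\emph{Near $k=2$.} Since $e_3\propto J^2$, we have $\omega_1^2=(k-2)[k-2+\cO(s)]$. The pole of $\cF_n$ has order at most $n-1$, which is less than $2n-3$ for $n\geq3$.

\emph{Near $k=0$.} The functions $\omega_2^2$ and $(\omega_1+\omega_3)^2$ are holomorphic in $(k^2,s)$, and \eqref{P} gives $\omega_2^2=k^2+(r-2)s+\dots$. By \eqref{Wint}, the term of $w$ linear in $s$ is
\begin{equation}\label{w1}
\frac{2+r}{2k}+\frac{2}{k(k^2-1)}\ .
\end{equation}
Its residue at $k=0$ is $(r-2)/2$, which is accounted for by $\omega_2$. So $(\omega_1+\omega_3)^2=4k^2+\cO(sk^2,s^2)$, and this pair is less singular. Including the other $N-2$ modes,
\begin{equation}
\cF_n\simeq-\binom{1/2}{n}\frac{N-2+(r-2)^n}{k^{2n-3}}\ .
\end{equation}

\emph{Near $k=1$.} Set $\xi=k-1$. The function $(\omega_1+\omega_2)^2$ is holomorphic in $(\xi,s)$, so it has the form $4[\xi^2+s(c_0+c_1\xi)+\cO(s\xi^2,s^2)]$. The residues of \eqref{w1} and \eqref{F2} at $k=1$ give $c_0=1$ and $c_1=(r-2)/2$. Since $k^2(k^2-1)=2\xi(1+\frac52\xi+\dots)$,
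\begin{equation}
\cF_n\simeq4\binom{1/2}{n}\left[\frac1{\xi^{2n-2}}+\frac{5+n(r-2)}{2\,\xi^{2n-3}}\right].
\end{equation}

Adding the contributions of $k=0$ and $k=\pm1$, the coefficient of $\zeta(2n-3)$ in $\sum_k\cF_n$ is
\begin{equation}
-\binom{1/2}{n}\left[N-22-4n(r-2)+(r-2)^n\right].
\end{equation}
Equation \eqref{top} now follows from $s=-4q+\dots$ and $(-4)^n\binom{1/2}{n}=-\frac2n\binom{2n-2}{n-1}$.

\end{document}
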